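\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mn}{\mathbb{M}_n}
\newcommand{\mnd}{\mathbb{M}_n^d}
\newcommand{\md}{\mathbb{M}^d}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gdel}{G_\delta}
\newcommand{\vare}{\varepsilon}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ltwo}[1]{{\ell^2}^{(#1)}}

\title{A short proof of the realization formula\\ for free holomorphic functions}
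\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We give a short proof of the Agler--McCarthy realization and factorization theorem for nc-functions on a basic free open set. One application of the Hahn--Banach theorem produces the realization on the whole set. The proof does not use holomorphy, the closedness of a cone, or a limit over finite sets. The coefficient spaces may be infinite dimensional, and the functions may be unbounded.

\section{Introduction}

\subsection{Nc-functions and basic free open sets}

Write $\mn$ for the complex $n$-by-$n$ matrices, and put $\md=\bigcup_{n\ge1}\mnd$. A free polynomial, that is, a polynomial in $d$ non-commuting variables, can be evaluated at any point of $\md$. An $I$-by-$J$ matrix $\delta$ of free polynomials therefore assigns to each $x\in\mnd$ an operator $\delta(x):\C^n\otimes\C^J\to\C^n\otimes\C^I$, and it determines the \emph{basic free open set}
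\[
\gdel \ =\ \{x\in\md : \|\delta(x)\|<1\}.
\]
Note that $x\oplus y\in\gdel$ exactly when both $x$ and $y$ are in $\gdel$.

Let $\LL(\h,\K)$ be the bounded operators between Hilbert spaces $\h$ and $\K$, and for a Hilbert space $\M$ let $\M^{(J)}=\C^J\otimes\M$. We suppress identity factors in tensor products. Thus $T\in\mn$ acts on $\C^n\otimes\K$ as $T\otimes\idd$, an operator $A\in\LL(\h,\K)$ acts on $\C^n\otimes\h$ as $\idd\otimes A$, and $\delta(x)$ acts on $\C^n\otimes\M^{(J)}$ as $\delta(x)\otimes\idd_\M$.

\begin{defin}
An $\LL(\h,\K)$-valued \emph{graded function} $\Phi$ on $\gdel$ assigns to each $x\in\gdel\cap\mnd$ an operator $\Phi(x)\in\LL(\C^n\otimes\h,\C^n\otimes\K)$. It is an \emph{nc-function} if
\[
\Phi(x\oplus y)=\Phi(x)\oplus\Phi(y)\qquad\text{and}\qquad \Phi(sxs^{-1})=s\,\Phi(x)s^{-1}
\]
whenever $s\in\mn$ is invertible and the points involved lie in $\gdel$.
\end{defin}

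Free polynomials with operator coefficients are nc-functions, and so are their pointwise limits. The subject goes back to Taylor \cite{tay}; see \cite{kvv} for a systematic account.

\subsection{Models and realizations}

\begin{defin}
An $\LL(\K_1,\K_2)$-valued graded function $\Omega$ on $\gdel$ has a \emph{free $\delta$-realization} if there is an isometry
\[
V=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\ \K_1\oplus\ltwo{I}\ \to\ \K_2\oplus\ltwo{J}
\]
such that
\begin{equation}\label{eqreal}
\Omega(x)\ =\ A+B\delta(x)[1-D\delta(x)]^{-1}C,\qquad x\in\gdel .
\end{equation}
\end{defin}

\begin{defin}
A function $\Theta(y,x)$ has a \emph{$\delta$ nc-model} if there is an $\LL(\h,\ltwo{J})$-valued nc-function $u$ on $\gdel$ such that, for all $x,y\in\gdel$ of the same size,
\begin{equation}\label{eqmodel}
\Theta(y,x)\ =\ u(y)^*[1-\delta(y)^*\delta(x)]u(x).
\end{equation}
\end{defin}

Our purpose is to give a short proof of the following result, the main theorem of Agler and McCarthy's paper \cite[Thm.~8.1]{am15}.

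\medskip\noindent
{\bf Theorem \ref{thmmain}.} Let $\h,\K_1,\K_2$ be separable Hilbert spaces. Let $\Psi$ and $\Phi$ be nc-functions on $\gdel$ with values in $\LL(\h,\K_1)$ and $\LL(\h,\K_2)$ respectively, and put $\Theta(y,x)=\Psi(y)^*\Psi(x)-\Phi(y)^*\Phi(x)$. Then $\Theta(x,x)\ge0$ on $\gdel$ if and only if $\Theta$ has a $\delta$ nc-model, and this holds if and only if $\Phi=\Omega\Psi$ for some nc-function $\Omega$ with a free $\delta$-realization.
\medskip

Taking $\Psi=1$ shows that every nc-function bounded by $1$ on $\gdel$ is of the form \eqref{eqreal}. The free corona and Oka--Weil theorems are quick consequences. The proof in \cite{am15} is for bounded nc-functions and finite dimensional coefficient spaces. (The statement there calls $\Psi$ and $\Phi$ graded, but they must be taken to be nc; see Remark~\ref{remnc}.)

For commuting variables, the realization formula is due to Agler \cite{ag90} on the polydisk, and to Ambrozie and Timotin \cite{at} and Ball and Bolotnikov \cite{bb} on polynomial polyhedra. Ball, Groenewald and Malakorn \cite{bgm} obtained it for non-commutative power series and certain linear $\delta$.

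We know of three proofs for general $\delta$. The original one \cite{am15} separates a point from a closed cone on carefully chosen finite sets, and then takes two successive limits. Ball, Marx and Vinnikov \cite{bmv18}, who allow infinite dimensional coefficients, combine cone separation on finite sets with a compactness argument for completely positive nc kernels; see also \cite{bmv22}. Agler and McCarthy gave a shorter proof for scalar $\Phi$ and $\Psi=1$ in \cite{am18}. It first shows that $\Phi(x)$ lies in the algebra generated by $x$. It then invokes the free Pick theorem of \cite{ampick}, itself proved by cone separation, a wandering Montel theorem, and the equivalence of nc-models with realizations, for which Balasubramanian \cite{bal} had found a simpler argument. As is pointed out in \cite{am18}, all three proofs solve the problem on finite sets and then pass to a limit.

The proof below needs none of this apparatus, for two reasons. First, we do not try to construct an nc-function $u$. We look only for unrelated vectors $w_{(x,h)}$, one for each point $x$ and each vector $h$, to play the part of $u(x)h$. Their linearity in $h$ and their nc dependence on $x$ come for free at the end. Second, the Gram matrix of these vectors is a positive linear functional on finitely supported matrices, prescribed on the range of the map $T\mapsto T-\delta^*T\delta$. Every self-adjoint matrix is dominated by an element of that range, so the functional can be found on all of $\gdel$ at once. The only results quoted are the Hahn--Banach theorem and the fact that a positive semi-definite kernel is a Gram matrix.

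The individual tools are not new. Our use of Hahn--Banach is the standard proof of M.~Riesz's extension theorem for positive functionals \cite{riesz}. Interpolation criteria in terms of Lyapunov or Stein inequalities occur in work of Cohen and Lewkowicz \cite{cl} and of Muhly and Solel \cite{ms}. Ter Horst, van der Merwe, Vinnikov and Woerdeman \cite{hmvw} use the similarity argument of Lemma~\ref{lemstein} for Lyapunov inequalities, and Hartz and Wang \cite{hw} use a similar perturbation on the polydisk. The last step is the lurking isometry argument of \cite{ag90}, applied coordinate by coordinate as in \cite[Section~8]{am15}. What we believe to be new is the reduction of the theorem to a single extension of a scalar functional.

\section{Structure of the Paper}

Section~\ref{secstein} turns the hypothesis $\Theta(x,x)\ge0$ into an implication between two linear matrix inequalities. Section~\ref{secmodel} constructs the vectors $w_{(x,h)}$, and Section~\ref{secreal} reads off the realization. These three sections contain the entire proof. In Section~\ref{secoka} we recall how the approximation theorems of \cite{am15} follow.

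\section{The Stein Inequality}\label{secstein}

In this section and the next, $\Psi,\Phi$ and $\Theta$ are as in Theorem~\ref{thmmain}, and we assume that $\Theta(x,x)\ge0$ on $\gdel$.

\begin{lem}\label{lemstein}
Let $x\in\gdel\cap\mnd$, and let $T\in\mn$ be self-adjoint. Then
\[
T-\delta(x)^*T\delta(x)\ \ge\ 0\quad\Longrightarrow\quad \Psi(x)^*T\Psi(x)-\Phi(x)^*T\Phi(x)\ \ge\ 0 .
\]
\end{lem}

\begin{proof}
Let $r=\|\delta(x)\|<1$, and let $t$ be the least eigenvalue of $T$. If $t$ were negative, we would have $T\ge\delta(x)^*T\delta(x)\ge tr^2>t$, which is absurd. So $T\ge0$.

For $\vare>0$, put $s=(T+\vare)^{1/2}$ and $y=sxs^{-1}$. Since $\delta(y)=s\delta(x)s^{-1}$,
\[
s\,[1-\delta(y)^*\delta(y)]\,s\ =\ (T+\vare)-\delta(x)^*(T+\vare)\delta(x)\ \ge\ \vare(1-r^2)\ >\ 0 .
\]
Hence $y\in\gdel$. As $\Psi$ and $\Phi$ respect similarities,
\[
0\ \le\ s\,\Theta(y,y)\,s\ =\ \Psi(x)^*(T+\vare)\Psi(x)-\Phi(x)^*(T+\vare)\Phi(x).
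\]
Now let $\vare\to0$.
\end{proof}

\section{Model Vectors}\label{secmodel}

Let $\Lambda$ be the set of all pairs $\lambda=(x_\lambda,h_\lambda)$ such that, for some $n=n_\lambda$, we have $x_\lambda\in\gdel\cap\mnd$ and $h_\lambda\in\C^n\otimes\h$. Form the algebraic direct sum
\[
\E\ =\ \bigoplus_{\lambda\in\Lambda}\C^{n_\lambda}.
\]
Its standard basis is indexed by the pairs $a=(\lambda,k)$ with $1\le k\le n_\lambda$. We call a matrix on $\E$, or on $\E\otimes\C^J$, \emph{finite} if it has only finitely many non-zero entries. Such a matrix is supported on the summands belonging to a finite set $F\subseteq\Lambda$. Define a block diagonal matrix $\Delta$ and two columns $f$ and $g$ by
\[
\Delta=\bigoplus_{\lambda\in\Lambda}\delta(x_\lambda),\qquad
f_\lambda=\Psi(x_\lambda)h_\lambda\in\C^{n_\lambda}\otimes\K_1,\qquad
g_\lambda=\Phi(x_\lambda)h_\lambda\in\C^{n_\lambda}\otimes\K_2 .
\]
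The coordinates $f_a$ of $f$ are vectors in $\K_1$. They need not be square summable, but for a finite matrix $T$ the expression $\ip{Tf}{f}=\sum_{a,b}T_{ab}\ip{f_b}{f_a}$ is a finite sum. We use the same notation for any column of Hilbert space vectors. For a finite matrix $T$ on $\E$, let
\[
L(T)\ =\ T-\Delta^*T\Delta,\qquad\qquad \theta(T)\ =\ \ip{Tf}{f}-\ip{Tg}{g}.
\]
Then $L(T)$ is a finite matrix on $\E\otimes\C^J$. Both maps are linear, and if $T$ is self-adjoint then $L(T)$ is self-adjoint and $\theta(T)$ is real. We need two facts.

\medskip
(a) \emph{If $T$ is finite and self-adjoint and $L(T)\ge0$, then $\theta(T)\ge0$.}

Indeed, let $T$ be supported on $F$. Apply Lemma~\ref{lemstein} at the point $\bigoplus_{\lambda\in F}x_\lambda\in\gdel$, and test the conclusion on the vector $\bigoplus_{\lambda\in F}h_\lambda$. Because $\Psi$ and $\Phi$ respect direct sums, the result is $\theta(T)\ge0$.

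\medskip
(b) \emph{For every finite self-adjoint $S$ on $\E\otimes\C^J$, there is a finite self-adjoint $T$ with $L(T)\ge S$.}

Indeed, let $S$ be supported on $F$, let $P$ be the projection onto $\bigoplus_{\lambda\in F}\C^{n_\lambda}$, and let $r=\max_{\lambda\in F}\|\delta(x_\lambda)\|<1$. Then $L(P)\ge(1-r^2)P$, so a large multiple of $P$ will do.

\begin{lem}\label{lemvec}
There are a Hilbert space $\M$ and a column $w$ of vectors $w_\lambda\in\C^{n_\lambda}\otimes\M^{(J)}$ such that, for every finite matrix $T$ on $\E$,
\begin{equation}\label{eqvec}
\ip{Tf}{f}-\ip{Tg}{g}\ =\ \ip{Tw}{w}-\ip{T\Delta w}{\Delta w}.
\end{equation}
\end{lem}

\begin{proof}
On the real vector space of finite self-adjoint matrices $S$ on $\E\otimes\C^J$, define
\[
\rho(S)\ =\ \inf\{\theta(T)\ :\ T\text{ is finite and self-adjoint, and } L(T)\ge S\}.
\]
By (b), $\rho(S)<\infty$. Also by (b), we may fix $T'$ with $L(T')\ge-S$. If $L(T)\ge S$, then $L(T+T')\ge0$, so $\theta(T)\ge-\theta(T')$ by (a). Thus $\rho$ is real-valued. It is subadditive and positively homogeneous because $L$ and $\theta$ are linear. By the Hahn--Banach theorem, there is a real linear functional $\mu$ with $\mu\le\rho$.

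If $S\ge0$, then $L(0)\ge-S$, so $\mu(-S)\le\rho(-S)\le0$. Thus $\mu$ is positive. Moreover $\mu(L(T))\le\rho(L(T))\le\theta(T)$ for every finite self-adjoint $T$, and replacing $T$ by $-T$ gives equality. Extend $\mu$ complex linearly to all finite matrices. Then $\mu(L(T))=\theta(T)$ for every finite $T$.

Let $\alpha,\beta$ index the standard basis of $\E\otimes\C^J$, and let $e_{\alpha\beta}$ be the matrix units. For finitely supported scalars $(c_\alpha)$, the matrix $[\,\overline{c_\alpha}c_\beta\,]$ is positive, so $\sum\overline{c_\alpha}c_\beta\,\mu(e_{\alpha\beta})\ge0$. Hence there are vectors $w_\alpha$ in a Hilbert space $\M$ with $\mu(e_{\alpha\beta})=\ip{w_\beta}{w_\alpha}$. In other words, $\mu(S)=\ip{Sw}{w}$ for every finite $S$. Grouping together the coordinates $\alpha=(\lambda,k,j)$ with the same $\lambda$ gives the vectors $w_\lambda$, and taking $S=L(T)$ gives \eqref{eqvec}.
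\end{proof}

\section{$\delta$ nc-models and Free Realizations}\label{secreal}

\begin{thm}\label{thmmain}
Let $\delta$ be an $I$-by-$J$ matrix of free polynomials, and let $\h,\K_1,\K_2$ be separable Hilbert spaces, of finite or infinite dimension. Let $\Psi$ and $\Phi$ be nc-functions on $\gdel$ with values in $\LL(\h,\K_1)$ and $\LL(\h,\K_2)$ respectively, and put $\Theta(y,x)=\Psi(y)^*\Psi(x)-\Phi(y)^*\Phi(x)$. These conditions are equivalent:
\begin{enumerate}
\item[(1)] $\Theta(x,x)\ge0$ for every $x\in\gdel$.
\item[(2)] $\Theta$ has a $\delta$ nc-model.
\item[(3)] $\Phi=\Omega\Psi$ for some $\LL(\K_1,\K_2)$-valued nc-function $\Omega$ with a free $\delta$-realization.
\end{enumerate}
The isometry in (3) can be chosen to be unitary.
\end{thm}

\begin{proof}
$(1)\Rightarrow(3)$. Take $w$ from Lemma~\ref{lemvec}. For each index $a=(\lambda,k)$ we have coordinates $w_a\in\M^{(J)}$ and $(\Delta w)_a\in\M^{(I)}$. When $T$ is the matrix unit $e_{ab}$, equation \eqref{eqvec} reads
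\[
\ip{f_b}{f_a}+\ip{(\Delta w)_b}{(\Delta w)_a}\ =\ \ip{g_b}{g_a}+\ip{w_b}{w_a}.
\]
So the assignment $f_a\oplus(\Delta w)_a\mapsto g_a\oplus w_a$ extends to an isometry from a closed subspace of $\K_1\oplus\M^{(I)}$ onto a closed subspace of $\K_2\oplus\M^{(J)}$. Replace $\M$ by $\M\oplus\N$, where $\dim\N$ is infinite and at least $\dim\M$. The complements of both subspaces then have dimension $\dim\N$, so the isometry extends to a unitary
\[
V=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\ \K_1\oplus\M^{(I)}\ \to\ \K_2\oplus\M^{(J)}.
\]
Collecting the coordinates that belong to one $\lambda=(x,h)$, we get
\begin{align*}
A\Psi(x)h+B\delta(x)w_\lambda\ &=\ \Phi(x)h,\\
C\Psi(x)h+D\delta(x)w_\lambda\ &=\ w_\lambda .
\end{align*}
Since $\|D\delta(x)\|<1$, the second equation gives $w_\lambda=[1-D\delta(x)]^{-1}C\Psi(x)h$. The first then says that $\Omega(x)\Psi(x)h=\Phi(x)h$, where $\Omega$ is defined by \eqref{eqreal}. As $x$ and $h$ are arbitrary, $\Omega\Psi=\Phi$. The function $\Omega$ is nc, because
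\begin{equation}\label{eqseries}
\Omega(x)\ =\ A+\sum_{k=0}^\infty B\delta(x)[D\delta(x)]^kC
\end{equation}
exhibits it as a pointwise limit of free polynomials with operator coefficients.

It remains to replace $\M$ by $\ell^2$. Write $B,C,D$ as block matrices with entries $B_i:\M\to\K_2$, $C_j:\K_1\to\M$ and $D_{ji}:\M\to\M$. Choose a separable infinite dimensional subspace of $\M$ containing the ranges of all the $B_i^*$ and $C_j$. The smallest closed subspace $\M_0$ that contains it and is invariant under all the $D_{ji}$ and $D_{ji}^*$ is again separable. Now $V$ maps $\K_1\oplus\M_0^{(I)}$ into $\K_2\oplus\M_0^{(J)}$, and $V^*$ maps the second space into the first. So $V$ restricts to a unitary between them, and the restriction leaves every term of \eqref{eqseries} unchanged. Identify $\M_0$ with $\ell^2$.

$(3)\Rightarrow(2)$. Put $u(x)=[1-D\delta(x)]^{-1}C\Psi(x)$. This is an nc-function, again by the Neumann series, and
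\[
V\begin{pmatrix}\Psi(x)\\ \delta(x)u(x)\end{pmatrix}\ =\ \begin{pmatrix}\Phi(x)\\ u(x)\end{pmatrix}.
\]
As $V$ is an isometry,
\[
\Psi(y)^*\Psi(x)+u(y)^*\delta(y)^*\delta(x)u(x)\ =\ \Phi(y)^*\Phi(x)+u(y)^*u(x),
\]
which is \eqref{eqmodel}.

$(2)\Rightarrow(1)$. Set $y=x$ in \eqref{eqmodel}.
\end{proof}

\begin{remark}\label{remnc}
The theorem fails for functions that are merely graded. For $d=1$ and $\delta(x)=x$, the pair $\Psi=1$, $\Phi(x)=x^*$ satisfies (1) but not (3).

The proof does show what is true for such functions. Let $\Psi$ and $\Phi$ be graded on an arbitrary subset $X$ of $\gdel$, and build $\Lambda$ from the points of $X$ only. Then $\Phi=\Omega\Psi$ on $X$, for some $\Omega$ with a free $\delta$-realization, if and only if (a) holds. The condition is sufficient because the proof of $(1)\Rightarrow(3)$ used the hypotheses on $\Psi$ and $\Phi$ only through (a). It is necessary by Lemma~\ref{lemstein}, applied to the pair $1,\Omega$. Compare the interpolation theorems of \cite{ampick,bmv18}.
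\end{remark}

The free corona theorem of \cite{am15} is a special case.

\begin{cor}
Let $\vare>0$, and let $\psi_1,\dots,\psi_N$ be scalar nc-functions on $\gdel$ with $\sum_j\psi_j(x)^*\psi_j(x)\ge\vare^2$ for all $x$. Then there is a row of nc-functions $(\omega_1,\dots,\omega_N)$, of norm at most $1/\vare$ on $\gdel$, such that $\sum_j\omega_j\psi_j=1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmmain} with $\Psi=(\psi_1,\dots,\psi_N)^t$ and $\Phi=\vare$, and take the row $\Omega/\vare$. The function $\Omega$ is contractive, by $(3)\Rightarrow(1)$ for the pair $1,\Omega$.
\end{proof}

\section{Polynomial Approximation}\label{secoka}

For completeness we derive the two approximation theorems of \cite[Section~9]{am15}, by essentially the arguments given there. Here $\h$ and $\K$ are finite dimensional, and functions and polynomials are $\LL(\h,\K)$-valued.

The sets $\gdel$ are a base for the \emph{free topology} on $\md$, and topological terms below refer to it. A graded function $\phi$ on an open set $U$ is \emph{free holomorphic} if each point of $U$ lies in some $\gdel\subseteq U$ on which $\phi$ is a bounded nc-function. A compact set is \emph{polynomially convex} if it is an intersection of sets of the form $\{x:\|\gamma(x)\|\le1\}$, with $\gamma$ a matrix of free polynomials. Such a set is closed under direct sums.

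\begin{lem}\label{lemapprox}
If $\phi$ is a bounded nc-function on $\gdel$ and $t>1$, then $\phi$ is a uniform limit of free polynomials on $G_{t\delta}$.
\end{lem}

\begin{proof}
After scaling, $\|\phi\|\le1$. Theorem~\ref{thmmain} with $\Psi=1$ writes $\phi$ as the series \eqref{eqseries}. Its $k$-th term is a free polynomial of norm at most $t^{-k-1}$ on $G_{t\delta}$.
\end{proof}

\begin{thm}
Let $E\subseteq\md$ be compact and polynomially convex. Every function $\phi$ that is free holomorphic on a neighborhood of $E$ is a uniform limit of free polynomials on $E$.
\end{thm}

\begin{proof}
Each point of $E$ lies in a set $G_{t\delta}$, with $t>1$, such that $\phi$ is bounded and nc on $\gdel$. Finitely many of these sets, $G_1,\dots,G_m$, cover $E$. If we could choose $x_i\in E\setminus G_i$ for every $i$, then $x_1\oplus\dots\oplus x_m$ would be a point of $E$ in none of them. So one $G_i$ contains $E$, and Lemma~\ref{lemapprox} applies.
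\end{proof}

\begin{thm}
A graded function $\phi$ on an open set $U$ is free holomorphic if and only if, for each $z\in U$ and $\vare>0$, there is a free polynomial $p$ with $\|\phi-p\|<\vare$ on some neighborhood of $z$.
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lemapprox}, since a point of $\gdel$ lies in $G_{t\delta}$ for some $t>1$.

For sufficiency, fix $z\in U$, and choose $\gamma$ and $p$ so that $z\in G_\gamma\subseteq U$ and $\|\phi-p\|<1$ on $G_\gamma$. Let $R>\|p(z)\|$ and $\delta=\gamma\oplus(p/R)$. Then $z\in\gdel\subseteq U$, and $\phi$ is bounded on $\gdel$. If $x,y\in\gdel$, then $x\oplus y\in U$, and every neighborhood of $x\oplus y$ contains $x$ and $y$. So a single sequence of free polynomials converges to $\phi$ at all three points. It follows that $\phi(x\oplus y)=\phi(x)\oplus\phi(y)$, and that $\phi(y)=s\phi(x)s^{-1}$ if $y=sxs^{-1}$. Thus $\phi$ is nc on $\gdel$.
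\end{proof}

\end{document}
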